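# ON-OFF Privacy: Efficient Bounds with the Optimal Gap 2 ln n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye, Naim and El Rouayheb gave efficiently computable inner and outer bounds on the download rate of ON-OFF privacy for an $n$-state Markov chain. Their bounds can differ by a factor $n-2$. We give efficiently computable bounds that are never worse and always agree within a factor $1+2\ln n$. The constant 2 is optimal: no polynomial-time pair of bounds has ratio $(2-\varepsilon)\ln n$ unless NP has quasi-polynomial-time algorithms. We also determine the optimal rate in closed form for every three-state chain and every symmetric chain.

## 1. The problem and previous results

We use the model of [1]. A server holds $n$ fresh independent messages at each time $t$. A user wants message $X_t\in[n]=\{1,\dots,n\}$, where $(X_t)$ is a Markov chain with transition matrix $P$ and $X_0$ has full support. The user knows his next request. Privacy is ON at some times, including time 0. The queries up to time $t$ must be jointly independent of the requests made with privacy ON together with all future requests.

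Fix $t$. Let $\tau\le t$ be the last ON time, and put $\delta=t-\tau$ and $m=n^2$. For $u=(a,b)$, the *bridge* $p_u$ is the law of $X_t$ given $(X_\tau,X_{t+1})=u$:
$$p_u(x)=\frac{(P^\delta)_{ax}P_{xb}}{(P^{\delta+1})_{ab}} .$$
If $u$ has probability zero, let $p_u$ be a copy of another bridge.

Let $D$ be the optimal download cost at time $t$, so the optimal rate is $1/D$. By [1, Sections V and VIII],
$$D=\min\big\{\mathbb E|Q| :\ X_t\in Q\subseteq[n],\ Q\text{ independent of }(X_\tau,X_{t+1})\big\}. \tag{1}$$
Moreover, generating any such $Q$ at each time from $(X_\tau,X_t,X_{t+1})$ and fresh randomness gives a valid scheme. Problem (1) is a linear program of exponential size.

Let $c_i(x)$ be the $i$-th smallest of the $m$ numbers $p_u(x)$, with $c_0=0$. Put
$$\lambda_i=\sum_x c_i(x),\qquad \Lambda=\lambda_m=\sum_x\max_u p_u(x).$$
At most $n(n-2)<m$ indices $u$ are among the $n-2$ smallest for some $x$. Hence some $p_u$ dominates $c_{n-1}$, and $\lambda_{n-1}\le1$.

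**The main theorem of [1]** states that
$$\Lambda\le D\le D_I:=\sum_{i=1}^{n-1}i(\lambda_i-\lambda_{i-1})+n(1-\lambda_{n-1}). \tag{2}$$
It is shown there that the bounds coincide for $n=2$. They also coincide for the *symmetric chain* ($P_{ii}=\alpha$, all other entries equal) when $\alpha\ge1/n$. Tighter outer bounds and efficient schemes are posed as open problems in [1, 2].

To my knowledge, (2) is still the best general result. The closest other work is as follows.

- The papers [2, 3] use the construction behind (2) in related models.
- Problem (1) is equivalent to coupling $m$ distributions so as to minimize the expected number of distinct values (Lemma 4). For that problem, Makur and Singh [4, 5] give conditions under which the optimum is $\Lambda$, notably $\lambda_{m-1}\le1$.
- Phan, Flamich, Khisti and Asoodeh [6, Theorem 2.1] bound the same optimum in general. Their lower bound is at most $\Lambda$. Their upper bound uses pairwise total variation distances and has order $n^{3/2}$ in the first example below.

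## 2. New results

Assume $n\ge3$. Define
$$\mu=\sum_{x<y}\min_u\big(p_u(x)+p_u(y)\big),\qquad 
\underline D=\max\Big\{\Lambda,\ 2-\lambda_1,\ 3-\mu,\ 2+\frac{1-\mu}{n-2}\Big\}.$$
For $\kappa\ge1$, let
$$\Phi(\kappa)=\min_{j=0,1,2,\dots}\big\{j+m(1-1/\kappa)^j\big\}.$$
For $0\le k\le n-1$, let
$$D_k=\sum_{i=1}^k i(\lambda_i-\lambda_{i-1})+(1-\lambda_k)\min\Big\{n,\ \Phi\Big(\frac{\Lambda-\lambda_k}{1-\lambda_k}\Big)\Big\},$$
where the last term is 0 if $\lambda_k=1$. Put $\overline D=\min_kD_k$.

Only $j\le n$ matters in $D_k$, so $\underline D$ and $\overline D$ are computable in polynomial time from the bridges. In all computational statements the input is rational.

**Theorem 1 (improved bounds).** For every chain and every time,
$$\Lambda\le\underline D\le D\le\overline D\le D_I .$$
A perfectly private query of cost at most $\overline D$ can be sampled in expected polynomial time. Moreover,
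$$\overline D\le\Lambda\Big(1+\ln\frac{n^2}{\Lambda}\Big)\le(1+2\ln n)\,\underline D,
\qquad \overline D-1\le 2(1+2\ln n)(\underline D-1).$$

The last inequality controls the overhead caused by privacy, even when $D$ is close to 1.

To *approximate $D$ within a factor $\rho$* means to compute a number in $[D,\rho D]$. Any pair of bounds with ratio at most $\rho$ gives such a number.

**Theorem 2 (sharpness).** Fix $\varepsilon>0$. The following hold even for strictly positive $P$ and $\delta=1$.

(a) The supremum of $D/\Lambda$ over $n$-state chains is $(2+o(1))\ln n$.

(b) Approximating $D$ within any constant factor is NP-hard.

(c) If $D$ can be approximated within $(2-\varepsilon)\ln n$ in polynomial time, then $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,N})$.

(d) If a query feasible for (1), of cost at most $(2-\varepsilon)(\ln n)D$, can always be sampled in expected polynomial time, then $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}\,N})$.

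**Theorem 3 (exact rates).**

(a) For every three-state chain, $D=\underline D=\max\{\Lambda,2-\lambda_1\}$.

(b) For every symmetric chain, $D=\underline D$. If $\alpha<1/n$ and privacy is OFF, some optimal scheme never downloads more than three messages.

In both cases an optimal scheme is computable in polynomial time.

**Examples.** Take the symmetric chain with $\alpha=0$ and $\delta=1$. Then $p_{(a,b)}$ is uniform on $[n]\setminus\{a,b\}$. Thus $\lambda_{n-1}=\mu=0$ and $\Lambda=n/(n-2)$. The results compare as follows, using $k=0$ and $j=3$ in the second row.

| Result | Conclusion |
|---|---|
| Bound (2) | $n/(n-2)\le D\le n$ |
| Theorem 1 | $3\le D\le 3+8/n$ |
| Theorem 3 | $D=3$ |

For the case $n=3$, $\alpha=1/4$, $\delta=1$ plotted in [1], bound (2) gives $9/7\le D\le123/77$. The true value is $16/11$.

**Credit for methods.** The scheme in Theorem 1 combines a reformulation of the algorithm of [1] with shared rejection sampling [7, 8]. Logarithmic analyses of such sampling are familiar from covering problems [9]. Theorem 2 follows the set-cover reductions of [10, 11] and uses the random recolouring idea of [12]. Its additional ingredients are a two-sided partition system, which produces the constant 2, and an embedding of the instance in the bridges of a Markov chain.

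## 3. Equivalent formulations

**Lemma 4.**

(i) $D$ is the minimum of $\mathbb E|\{Y_u:u\in[n]^2\}|$ over couplings with $Y_u\sim p_u$.

(ii) A law $\nu$ on subsets of $[n]$ is the law of a feasible query if and only if
$$\nu(Q\subseteq B)\le p_u(B)\qquad\text{for all }u\text{ and all }B\subseteq[n]. \tag{3}$$

(iii) Define $D$ for arbitrary families of distributions by (i). Replacing $(p_u)$ by $(\bar p_u)$ changes each of $D$ and $\Lambda$ by at most $\sum_u d_{TV}(p_u,\bar p_u)$.

*Proof.* (i) Given a coupling, a user with data $(u,x)$ samples it conditionally on $Y_u=x$ and sends the set of all values. This set contains $x$. Given $u$ alone it has its unconditional law, so it is independent of $u$.

Conversely, draw a feasible $Q$, and then draw each $Y_u$ from the law of $X_t$ given $Q$ and $u$. Then $Y_u\sim p_u$ and $Y_u\in Q$.

(ii) For each $u$ separately, we need a coupling of $Q\sim\nu$ and $X\sim p_u$ with $X\in Q$. This is a bipartite flow problem, and (3) is its max-flow min-cut condition.

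(iii) Extend an optimal coupling $(Y_u)$ by variables $\bar Y_u\sim\bar p_u$ with $\Pr(\bar Y_u\ne Y_u)=d_{TV}(p_u,\bar p_u)$. Each disagreement adds at most one value. For $\Lambda$, sum the inequality
$$\max_u\bar p_u(x)-\max_up_u(x)\le\sum_u(\bar p_u(x)-p_u(x))_+$$
over $x$. Then exchange the two families. ∎

If $\nu$ has polynomial support, the flows in (ii) give the scheme in polynomial time.

## 4. Proof of Theorem 1

### The lower bound

Let $Q$ be feasible. Since $\Pr(x\in Q)\ge p_u(x)$ for all $u$, we have $\mathbb E|Q|\ge\Lambda$.

Put $\psi(1)=n-1$, $\psi(2)=1$, and $\psi(j)=0$ for $j\ge3$. Summing (3) over singletons and over pairs gives
$$\Pr(|Q|=1)\le\lambda_1,\qquad \mathbb E\,\psi(|Q|)\le\mu .$$
Every integer $j\ge1$ satisfies
$$j\ge2-\mathbf 1_{j=1},\qquad j\ge3-\psi(j),\qquad j\ge2+\frac{1-\psi(j)}{n-2}.$$
Taking expectations yields $D\ge\underline D$.

### The coupling

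For $f:[n]\to[0,\infty)$, the *region under $f$* is $\{(x,y):0<y\le f(x)\}$. Its measure is $\sum_xf(x)$.

Fix $k$ and write $c=c_k$. Let $r_u$ be the distribution proportional to $(p_u-c)_+$, or an arbitrary distribution if that function vanishes. We use two independent sources of randomness.

1. With probability $\lambda_k$, let $\xi$ be a uniform point under $c$. Otherwise $\xi$ is blank. Say that $u$ *accepts* if $\xi$ is a point under $p_u$.
2. Draw an infinite sequence of independent uniform points under $\max_ur_u$. Let $R_u$ be the first coordinate of the first of these points that lies under $r_u$. Then $R_u\sim r_u$.

Let $Y_u$ be the first coordinate of $\xi$ if $u$ accepts, and let $Y_u=R_u$ otherwise. The probability that $u$ does not accept is $\sum_x(p_u(x)-c(x))_+$. Hence
$$\Pr(Y_u=x)=\min\{p_u(x),c(x)\}+(p_u(x)-c(x))_+=p_u(x).$$

### Its cost

For $1\le i\le k$, the event that $\xi=(x,y)$ for some $x,y$ with $c_{i-1}(x)<y\le c_i(x)$ has probability $\lambda_i-\lambda_{i-1}$. On this event at most $i-1$ indices fail to accept, so there are at most $i$ distinct values.

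Now suppose $\lambda_k<1$ and $\xi$ is blank, so that $Y_u=R_u$ for all $u$. The normalizing constant of each $r_u$ is at least $1-\lambda_k$. Therefore
$$\kappa:=\sum_x\max_ur_u(x)\le\frac{\Lambda-\lambda_k}{1-\lambda_k}.$$
Each point of the sequence lies under a given $r_u$ with probability $1/\kappa$. The first $j$ points contribute at most $j$ values. The expected number of indices that use a later point is $m(1-1/\kappa)^j$. So the expected number of distinct values is at most $\min\{n,\Phi(\kappa)\}$.

Since $\Phi$ is nondecreasing, the total cost is at most $D_k$. Thus $D\le\overline D\le D_{n-1}\le D_I$.

### Sampling the query

The user must sample the coupling conditionally on $Y_u=x$. Put $z=\min\{p_u(x),c(x)\}$.

- With probability $z/p_u(x)$, take $\xi$ uniform on $\{x\}\times(0,z]$ and run step 2 unchanged.
- Otherwise, draw $\xi$ conditionally on $u$ not accepting. In step 2, replace the first point under $r_u$ by a uniform point of $\{x\}\times(0,r_u(x)]$.

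The replacement gives the correct conditional law, because the first point under $r_u$ is independent of its position and of the other points.

The expected number of points needed is at most $m\kappa\le n^3$. A height $y$ matters only through its position among at most $m$ rational thresholds. Hence all choices can be made exactly, from fair bits, in expected polynomial time.

### The ratios

Let $y_i=m(1-1/\kappa)^i$. Then $y_i-y_{i+1}=y_i/\kappa$, and
$$j+y_j=\sum_{i<j}1+\sum_{i\ge j}y_i/\kappa .$$
Since $y_i$ decreases to 0,
$$\Phi(\kappa)=\sum_{i\ge0}\min\{1,y_i/\kappa\}\le\int_0^m\min\{1,\kappa/y\}\,dy .$$
For the inequality, compare the $i$-th term with the integral over $[y_{i+1},y_i]$. The integral equals $\kappa(1+\ln(m/\kappa))$ when $\kappa\le m$, and it is always at most $\kappa(1+\ln m)$.

Since $1\le\Lambda\le n$, the choice $k=0$ gives $\overline D\le\Lambda(1+\ln(m/\Lambda))$. The choice $k=1$ gives
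$$\overline D-1\le(\Lambda-\lambda_1)(1+\ln m).$$
Finally, $\Lambda-\lambda_1=(\Lambda-1)+(1-\lambda_1)\le2(\underline D-1)$. ∎

## 5. Proof of Theorem 2

Fix a prime $d$. Implicit constants may depend on $d$.

### 5.1 A two-sided partition system

**Lemma 5.** Let $\Sigma$ be a nonempty finite set and let $s\ge2$ be an integer. There is a family $\mathcal F$ of functions $\Sigma\to\mathbb F_d$ with
$$\ln|\mathcal F|\le\frac{s}{2(d^2-1)}+O(\log(s|\Sigma|))$$
and the following property. For every $S\subseteq\Sigma$ with $|S|\le s$ and every $\phi:S\to\mathbb F_d^2$, some $a,b\in\mathcal F$ satisfy
$$(a(\sigma),b(\sigma))\ne\phi(\sigma)\quad\text{for all }\sigma\in S. \tag{4}$$
Such a family can be found deterministically in time $2^{\mathrm{poly}(s,|\Sigma|)}$.

*Proof.* Put $y=d^{-2}$, and let $N=d^g$ be the least power of $d$ with $N\ge(1-y)^{-s/2}$. Choose two independent uniformly random affine maps $i\mapsto a_i$ and $j\mapsto b_j$ from $\mathbb F_d^g$ to $\mathbb F_d^\Sigma$. The values of each map are uniform and pairwise independent.

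Fix $(S,\phi)$. Let $Z$ count the pairs $(i,j)$ for which $(a_i,b_j)$ satisfies (4). Each pair succeeds with probability $q=(1-y)^{|S|}$, so $\mathbb EZ=N^2q\ge1$.

Two pairs that differ in both indices succeed independently. Two pairs that share exactly one index both succeed with probability
$$(1-2y+y/d)^{|S|}\le(1-\tfrac32y)^{|S|}\le q^{3/2}.$$
Therefore
$$\mathbb EZ^2\le N^4q^2+2N^3q^{3/2}+N^2q\le4(\mathbb EZ)^2,$$
and Cauchy–Schwarz gives $\Pr(Z>0)\ge1/4$.

There are at most $(1+d^2|\Sigma|)^s$ choices of $(S,\phi)$. Repeat the experiment independently $K=\lceil4s\ln(1+d^2|\Sigma|)\rceil$ times. By a union bound, with positive probability every $(S,\phi)$ succeeds in some repetition. Let $\mathcal F$ consist of all values of the $2K$ maps in such an outcome. Then $|\mathcal F|\le2KN$ and $\ln N\le\ln d+s/(2(d^2-1))$.

The maps are described by $\mathrm{poly}(s,|\Sigma|)$ bits, so exhaustive search finds them in the stated time. ∎

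### 5.2 The colouring game

Let $G$ be a 5-regular graph with edge set $E$, and let $r\ge1$. Let $V=E^r$, and let $W$ be the set of $r$-tuples of vertices. Join $v\in V$ to $w\in W$ if $w_i$ is an endpoint of $v_i$ for every $i$. This bipartite graph is regular on each side.

A *label* of $v$ is a proper 3-colouring of each of its $r$ edges separately, so $v$ has $6^r$ labels. A label of $w$ is an element of $\Sigma=\{1,2,3\}^r$. For adjacent $v,w$, restriction gives a $2^r$-to-one map $\pi_{vw}$ from the labels of $v$ onto $\Sigma$. A labelling *satisfies* $(v,w)$ if $\pi_{vw}$ sends the label of $v$ to the label of $w$.

We use two published results.

- **Gap colouring [12].** For some constant $\gamma>0$, it is NP-hard to distinguish 3-colourable 5-regular graphs from *bad* ones, in which every 3-colouring leaves at least a $\gamma$ fraction of the edges monochromatic. We may take $\gamma\le1/5$, so that $K_6$ is bad.
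- **Parallel repetition [13].** If a two-prover game has value at most $1-\gamma'$, then its $r$-fold repetition has value at most $2^{-cr}$. Here $c>0$ depends only on $\gamma'>0$ and the sizes of the answer sets.

For bad $G$, the game with $r=1$ has value at most $1-\gamma/2$. So for general $r$, every labelling satisfies at most a $2^{-cr}$ fraction of the adjacent pairs, with $c$ an absolute constant.

Given $s\ge2$, let $r$ be the least integer with
$$2^{-cr}<d^{-5}s^{-2}. \tag{5}$$
Then $r=O(\log s)$ and $|\Sigma|=s^{O(1)}$. Take $\mathcal F$ from Lemma 5.

### 5.3 A hard family of distributions

A *test* is a tuple $T=(w,(v_\iota)_{\iota\in\mathbb F_d^2})$ in which each $v_\iota$ is a neighbour of $w$. Let $\mathcal T$ be the set of tests. In a uniform test, the $v_\iota$ are independent given $w$, and each is uniform on $V$.

Let $\mathcal X$ be the set of triples $(\iota,v,\ell)$ with $\iota=(\iota_1,\iota_2)\in\mathbb F_d^2$, $v\in V$, and $\ell$ a label of $v$. For a test $T$ and $a,b\in\mathcal F$, put
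$$A_{T,a}=\{(\iota,v_\iota,\ell):a(\pi_{v_\iota w}(\ell))=\iota_1\},\qquad
B_{T,b}=\{(\iota,v_\iota,\ell):b(\pi_{v_\iota w}(\ell))=\iota_2\},$$
and let $S_{T,a,b}=A_{T,a}\cap B_{T,b}$.

Each $\sigma\in\Sigma$ contributes exactly $2^r$ triples to this intersection, namely those with $\iota=(a(\sigma),b(\sigma))$ and $\pi_{v_\iota w}(\ell)=\sigma$. Hence $|S_{T,a,b}|=6^r$.

**Lemma 6.** If $G$ is 3-colourable, the uniform distributions on the sets $S_{T,a,b}$ have a coupling with at most $d^2|V|$ distinct values.

*Proof.* Fix a proper colouring. In each of the $r$ coordinates, apply an independent uniform permutation of the colours. This gives a random labelling $(\ell_v),(\sigma_w)$ that satisfies all adjacent pairs, with each $\ell_v$ uniform.

The set $H=\{(\iota,v,\ell_v):\iota\in\mathbb F_d^2,\ v\in V\}$ has size $d^2|V|$. It contains each element of $\mathcal X$ with probability $6^{-r}$. It meets $S_{T,a,b}$ in exactly one element, the one with $\iota=(a(\sigma_w),b(\sigma_w))$. That element is therefore uniform on $S_{T,a,b}$. These elements form the coupling. ∎

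**Lemma 7.** If $G$ is bad and $H\subseteq\mathcal X$ meets every $S_{T,a,b}$, then $|H|>(1-1/d)s|V|$.

*Proof.* Suppose not, and put $H_\iota(v)=\{\ell:(\iota,v,\ell)\in H\}$. For a uniform test,
$$\mathbb E\sum_\iota|H_\iota(v_\iota)|=|H|/|V|\le(1-1/d)s .$$
Call a test *light* if the sum is at most $s$. By Markov's inequality, a test is light with probability at least $1/d$.

In a light test, the sets $\pi_{v_\iota w}(H_\iota(v_\iota))$ cannot be pairwise disjoint. If they were, let $S$ be their union and let $\phi$ equal $\iota$ on the set with index $\iota$. Lemma 5 would then give $a,b$ with $H\cap S_{T,a,b}=\emptyset$.

So there are fixed $\iota\ne\iota'$ such that, with probability at least $d^{-5}$, the test is light and the two corresponding sets intersect.

Label each $v$ by a uniform element of $H_\iota(v)$. Label each $w$ by choosing a uniform neighbour $v'$ and projecting a uniform element of $H_{\iota'}(v')$. Use arbitrary labels when these sets are empty.

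For a uniform adjacent pair $(v,w)$, the triple $(w,v,v')$ has the law of $(w,v_\iota,v_{\iota'})$. Hence the expected fraction of satisfied pairs is at least $d^{-5}s^{-2}$. This contradicts (5). ∎

### 5.4 Embedding in a Markov chain

We want the bridge from a state $(T,a)$ to a state $(T,b)'$ to be nearly uniform on $S_{T,a,b}$. All other bridges, including those between different tests, must be cheap. We route them through a few extra states.

Give the tests distinct binary names $T_1\cdots T_h$, where $h=\lceil\log_2|\mathcal T|\rceil$. The state space is the disjoint union of:

- two copies of $\mathcal T\times\mathcal F$, with elements written $(T,a)$ and $(T,b)'$;
- the set $\mathcal X$;
- the $2h$ *check states* $(k,\beta)\in[h]\times\{0,1\}$;
- a state $*$, and any desired number of padding states.

Let $n$ be the number of states and put $\eta=1/(4n^3)$. Give each ordered pair of states an exponent $e(i,j)$:

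| Transition | Exponent |
|---|---|
| $i\to *$, for every $i$ | 0 |
| $(T,a)\to(k,T_k)$ and $(k,1-T_k)\to(T,b)'$ | 1 |
| $(T,a)\to x$ for $x\in A_{T,a}$, and $x\to(T,b)'$ for $x\in B_{T,b}$ | 2 |
| all others | 5 |

Set $P_{ij}=\eta^{e(i,j)}$ for $j\ne*$, and let $P_{i*}\in[1/2,1]$ be the remaining mass. This matrix is strictly positive. Take $\delta=1$.

For $u=(i,j)$, let $\bar p_u$ be uniform on the states $y$ that minimize $e(i,y)+e(y,j)$. There are four cases.

1. If $j=*$, the unique minimizer is $*$, with exponent 0.
2. If $i=(T,a)$ and $j=(\tilde T,b)'$ with $T\ne\tilde T$, the names differ in some bit. The minimizers are check states, with exponent 2.
3. If $i=(T,a)$ and $j=(T,b)'$, no check state has exponent 1 on both sides. The minimizers are the elements of $S_{T,a,b}$, with exponent 4.
4. In all other cases, $*$ has exponent 5 and every other state has exponent at least 6.

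Let $e_0$ be the minimum exponent. The minimizers have equal weights $P_{iy}P_{yj}\ge\eta^{e_0}/4$, and every other weight is at most $\eta^{e_0+1}$. Thus
$$d_{TV}(p_u,\bar p_u)\le4n\eta=n^{-2}.$$
By Lemma 4(iii), passing from $(\bar p_u)$ to $(p_u)$ changes each of $D$ and $\Lambda$ by at most 1.

Outside case 3, all the $\bar p_u$ are supported on the $2h$ check states and $*$. Put $M=d^2|V|+2h+2$. Using $|\mathcal X|6^{-r}=d^2|V|$ and Lemmas 6 and 7, we obtain
$$
\begin{aligned}
\Lambda&\le M&&\text{for every }G,\\
D&\le M&&\text{if }G\text{ is 3-colourable},\\
D&\ge(1-1/d)s|V|-1=:\Gamma M&&\text{if }G\text{ is bad}.
\end{aligned}\tag{6}
$$
The last line holds because the values of any coupling of $(\bar p_u)$ meet every $S_{T,a,b}$.

Since $|\mathcal T|\le|V|^{1+d^2}$, we have $h=O(\log|V|)$. Hence
$$\Gamma=(1-1/d-o(1))\,s/d^2\qquad\text{as }|V|\to\infty. \tag{7}$$
The number $n_0$ of states without padding satisfies
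$$\ln n_0\le\frac{s}{2(d^2-1)}+O(\log s\cdot\log|E|). \tag{8}$$

### 5.5 Choosing the parameters

Put $\theta_d=2(1-1/d)(1-1/d^2)$, which tends to 2 as $d\to\infty$.

**(a)** The upper bound follows from Theorem 1. For the lower bound, take $G=K_6$ and, for large $n$,
$$s=\big\lfloor2(d^2-1)(\ln n-\sqrt{\ln n})\big\rfloor .$$
By (8), $n_0\le n$, so we can pad to exactly $n$ states. Here $|V|=15^r\to\infty$. By (6) and (7), $D/\Lambda\ge(\theta_d-o(1))\ln n$. This holds for every prime $d$, which proves (a).

**(b)** Take $d=2$ and $s$ constant, without padding. The construction takes polynomial time, and $\Gamma\to s/8$ as $|E|\to\infty$. By (6), approximating $D$ within a factor smaller than $\Gamma$ distinguishes 3-colourable graphs from bad ones. The constant $s$ is arbitrary.

**(c)** Choose $d$ with $\theta_d>2-\varepsilon$. Take $s=\lceil\log_2|E|\rceil^2$, without padding. The construction takes time $2^{\mathrm{polylog}|E|}$. The error term in (8) is $o(s)$, so $\Gamma\ge(\theta_d-o(1))\ln n$. An approximation within $(2-\varepsilon)\ln n$ therefore solves gap colouring in quasi-polynomial time.

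**(d)** The law of a feasible query does not depend on $u$, and $1\le|Q|\le n$. Fix any $u$, draw $x\sim p_u$, and run the sampler. By Chebyshev's inequality, polynomially many repetitions estimate its cost within a factor $1\pm1/n$ with probability at least $9/10$. The cost lies in $[D,(2-\varepsilon)(\ln n)D]$, so the reduction in (c) applies. Stopping after ten times the expected-time bound gives a bounded-error quasi-polynomial-time algorithm. ∎

## 6. Proof of Theorem 3

By Theorem 1 and Lemma 4(ii), it suffices to give a law $\nu$ of polynomial support that satisfies (3) and has mean size at most $\underline D$.

### Three states

Write $c=c_1$, $\zeta=1-\lambda_1$, and
$$w(x)=\zeta+c(x)-\max_up_u(x).$$
Since $p_u(x)\le1-\sum_{y\ne x}c(y)=\zeta+c(x)$, we have $w\ge0$. Choose $0\le z(x)\le w(x)$ with $\sum_xz(x)=\min\{\zeta,\sum_xw(x)\}$, and set
$$\nu(\{x\})=c(x),\qquad\nu([3]\setminus\{x\})=z(x),\qquad\nu([3])=\zeta-\sum_xz(x).$$

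Condition (3) is immediate unless $|B|=2$. For $B=[3]\setminus\{x\}$,
$$\nu(Q\subseteq B)=\lambda_1-c(x)+z(x)\le1-\max_up_u(x)=\min_up_u(B).$$
Since $\sum_xw(x)=3\zeta+\lambda_1-\Lambda$, the mean size is
$$\lambda_1+3\zeta-\sum_xz(x)=\max\{2-\lambda_1,\Lambda\}\le\underline D .$$

### Symmetric chains

If $\delta=0$ or $\alpha\ge1/n$, then [1] gives an efficient scheme of cost $\Lambda$, so $D=\underline D$. Assume now that $\delta\ge1$ and $\alpha<1/n$.

**The bridges.** With $J$ the all-ones matrix,
$$P^\delta=\rho^\delta I+(1-\rho^\delta)\frac Jn,\qquad \rho=\frac{n\alpha-1}{n-1}\in\Big[-\frac1{n-1},0\Big).$$
Put $v=P_{11}/P_{12}$ and $w=(P^\delta)_{11}/(P^\delta)_{12}$. Then $0\le v<1$. Since $\rho^\delta\le(n-1)^{-2}$,
$$0\le w=1+\frac{n\rho^\delta}{1-\rho^\delta}\le1+\frac1{n-2}\le2 .$$
The bridges are exactly the permutations of
$$\frac{(vw,1,\dots,1)}{n-1+vw}\qquad\text{and}\qquad\frac{(v,w,1,\dots,1)}{n-2+v+w}. \tag{9}$$

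Let $f_k$ be the smallest sum of $k$ entries of either vector. By symmetry,
$$\lambda_1=nf_1,\qquad\mu=\binom n2f_2,\qquad\Lambda=n(1-f_{n-1}).$$
This makes $\underline D$ explicit. Every entry in (9) is at most $\max\{1/(n-2),2/n\}\le3/n$. Hence $\Lambda\le3$ and $1\le\underline D\le3$.

**The query.** Let $|Q|$ take values in $\{\lfloor\underline D\rfloor,\lceil\underline D\rceil\}$ with mean $\underline D$, and let $Q$ be uniform given its size. Thus $|Q|\le3$. For $|B|=k$,
$$\Pr(Q\subseteq B)=g(k):=\mathbb E\left[\binom{k}{|Q|}\Big/\binom{n}{|Q|}\right].$$
We must show $g(k)\le f_k$ for $1\le k\le n-1$. The definition of $\underline D$ gives
$$
\begin{aligned}
n\,g(1)&=(2-\underline D)_+\le\lambda_1,\\
\binom n2g(2)&=\mathbb E\,\psi(|Q|)=\max\{1+(n-2)(2-\underline D),\ 3-\underline D\}\le\mu,\\
g(n-1)&=1-\underline D/n\le1-\Lambda/n.
\end{aligned}
$$
This settles $k\in\{1,2,n-1\}$.

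In each numerator in (9), at most two entries are below 1 and at most one is above 1. So, in increasing order, the entries in positions $3,\dots,n-1$ are equal. For each of the two vectors, the sum of the $k$ smallest entries is therefore affine in $k$ on $2\le k\le n-1$.

The function $g$ is convex on the integers, because each $k\mapsto\binom kj$ is. It is at most each of these two affine functions at $k=2$ and $k=n-1$, hence also in between. This proves (3). ∎
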